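\documentclass[12pt,reqno]{amsart}
\usepackage{hyperref,cite}
\usepackage{amssymb,amsthm,amsfonts,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\LL}{{\mathscr L}}
\newcommand{\RR}{{\mathscr R}}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title{On arbitrary groups in which\\ all right Engel sinks are small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A right Engel sink of an element $g$ of a group $G$ is a set which, for each $x\in G$, contains all but finitely many terms of the sequence $[g,x],\ [[g,x],x],\ \dots$. Groups whose elements have small Engel sinks have so far been described under additional assumptions such as finiteness, compactness or linearity. We prove a structure theorem that holds for all groups. If every element of $G$ has a right Engel sink which is a subgroup of order at most $m$, then $G$ has a normal subgroup of order bounded in terms of $m$ with Engel quotient. This characterizes finite-by-Engel groups, in the same way as B.~H.~Neumann's theorem on bounded conjugacy classes characterizes finite-by-abelian groups. The sinks may be arbitrary sets of cardinality at most $m$ if $G$ is locally graded, or if the number of exceptional terms is bounded.
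\end{abstract}

\maketitle

\section{Introduction}

Put $[a,{}_0b]=a$ and $[a,{}_{n+1}b]=[[a,{}_nb],b]$, where $[a,b]=a^{-1}a^b$. Let $g$ be an element of a group $G$. A subset of $G$ is a \emph{right Engel sink} of $g$ if, for each $x\in G$, it contains $[g,{}_nx]$ for all large enough $n$. It is a \emph{left Engel sink} of $g$ if the same holds for the commutators $[x,{}_ng]$. The smallest such sets, when they exist, are denoted by $\RR(g)$ and $\LL(g)$. The element $g$ is right (left) Engel if $\{1\}$ is a right (left) sink of $g$, and $G$ is an Engel group if all its elements are right Engel, or, what is the same, left Engel.

Khukhro and Shumyatsky showed that a compact group is finite-by-(locally nilpotent) if all its elements have finite left sinks \cite{ks18}, or finite right sinks \cite{ks19}. These papers also contain quantitative results for finite groups. A precursor, in which the sinks are subgroups, is \cite{ks16}, and linear groups were treated by Shumyatsky \cite{shu}. Recently Khukhro and Shumyatsky \cite{ks26} proved that a finite group $G$ with $G=[G,g]$ has order bounded in terms of $|\LL(g)|$, and also in terms of $|\RR(g)|$.

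All these theorems concern classes in which the Engel groups are known to be locally nilpotent, by results of Zorn \cite[12.3.4]{rob}, Wilson and Zelmanov \cite{wi-ze}, Medvedev \cite{med} and others. For groups in general the situation is quite different. Golod's groups \cite{gol} are Engel without being locally nilpotent, and the left Engel elements need not form a subgroup (Bludov, see \cite{abd}), nor need the bounded left Engel elements (Sozutov \cite{soz}). So there is no radical to factor out, and there may be no finite quotients to pass to.

In this paper we show that nevertheless the step from small right sinks to trivial ones can be made in every group.

\begin{theorem}\label{t-main}
Suppose that every element of a group $G$ has a right Engel sink which is a subgroup of order at most $m$. Then $G$ has a normal subgroup $N$ of order bounded in terms of $m$ such that $G/N$ is an Engel group.
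\end{theorem}

Conversely, a normal subgroup with Engel quotient is a right sink of every element. Thus Theorem~\ref{t-main} characterizes the finite-by-Engel groups. Its model is the theorem of B.~H.~Neumann \cite{neu} that a group is finite-by-abelian precisely when the sets $\{[g,x]\mid x\in G\}$ have bounded size. The uniform bound cannot be dropped, as is seen from the restricted direct product of infinitely many copies of $S_3$. By Golod's examples, ``Engel'' cannot be replaced by ``locally nilpotent''.

We derive Theorem~\ref{t-main} from a more general statement, in which the right sinks are merely sets.

\begin{theorem}\label{t-gen}
Suppose that $|\RR(g)|\le m$ for every element $g$ of a group $G$, and that each of the left sinks $\LL(g)$ generates a finite subgroup. Then $G$ has a normal subgroup $N$ of order bounded in terms of $m$ such that $G/N$ is an Engel group.
\end{theorem}

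The second hypothesis is clearly necessary for the conclusion. Here are two situations in which it follows from the first. In one of them there is no restriction on the group, and we obtain a characterization of the groups that are finite-by-($k$-Engel) for some~$k$.

\begin{corollary}\label{c-word}
Let $m,n$ be positive integers. Suppose that for each element $g$ of a group $G$ the commutators $[g,{}_kx]$ with $x\in G$ and $k\ge n$ take at most $m$ values. Then $G$ has a normal subgroup $N$ of order bounded in terms of $m$ such that $G/N$ is an $(n+m-1)$-Engel group.
\end{corollary}

For the other, recall that a group is \emph{locally graded} if each of its nontrivial finitely generated subgroups has a proper subgroup of finite index. All locally finite, soluble, residually finite, linear and compact groups are locally graded. The proof of the next result uses \cite{ks26}.

\begin{corollary}\label{c-lg}
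Suppose that $|\RR(g)|\le m$ for every element $g$ of a locally graded group $G$. Then $G$ has a normal subgroup $N$ of order bounded in terms of $m$ such that $G/N$ is an Engel group.
\end{corollary}

We also obtain a form of Baer's theorem on left Engel elements.

\begin{corollary}\label{c-left}
Under the hypotheses of any of the four results above, the left Engel elements of $G$ form a normal subgroup of index bounded in terms of $m$.
\end{corollary}

Two questions are not settled here. We do not know whether the second hypothesis of Theorem~\ref{t-gen} is redundant in all groups. Nor do we know whether Theorem~\ref{t-main} holds for left sinks: our proof uses right sinks in an essential way.

The proof treats the unknown infinite group by local analysis, as one would treat a minimal counterexample in finite group theory. Guralnick and Tracey \cite{gur-tra} proved that in a finite group a left sink generates a subnormal subgroup. Combined with a theorem of Wielandt \cite{wie57}, this makes such subgroups permute with each other. We use this permutability to show that certain joins of finite subgroups of an infinite group are finite. The right sinks provide a parameter for induction, which controls the normalizers of suitable finite subgroups. The last step is modelled on Wielandt's zipper lemma \cite{wie74}. The classification of finite simple groups is not used except through results quoted in \S\,\ref{s-prel}.

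Definitions and known results are collected in \S\,\ref{s-prel}. Joins of left sinks are studied in \S\,\ref{s-joins}, and the induction parameter is bounded in \S\,\ref{s-depth}. Theorem~\ref{t-gen} is proved in \S\,\ref{s-general}, and the remaining statements are deduced from it in \S\,\ref{s-cor}.

\section{Preliminaries}\label{s-prel}

A quantity is called \emph{$m$-bounded} if it is at most some function of $m$ alone. For a finite group $K$ we write $\gamma_\infty(K)$ for the nilpotent residual, $\zeta_\infty(K)$ for the hypercentre, and $F(K)$ for the Fitting subgroup. The generalized Fitting subgroup $F^*(K)$ is the product of $F(K)$ and the components of $K$. It contains its centralizer, and each component centralizes $F(K)$ and all other components \cite[Chapter~9]{isa}. By Baer's theorem \cite[12.3.7]{rob}, the left Engel elements of $K$ lie in $F(K)$ and the right Engel elements lie in $\zeta_\infty(K)$.

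\subsection*{\bf Engel sinks.}
Let $g$ be an element or an automorphism of a group $G$. We call $u\in G$ \emph{$g$-periodic} if $[u,{}_kg]=u$ for some $k\ge1$. The identity element is $g$-periodic, and it is the only $g$-periodic element fixed by $g$. The mapping $u\mapsto[u,g]$ permutes the $g$-periodic elements.

In all the groups considered below, every element has a finite right sink. Then each sequence $[x,{}_ng]$, $n=0,1,\dots$, eventually runs through a cycle, its \emph{limit cycle}. Hence $\LL(g)$ exists and is the set of all $g$-periodic elements, while $\RR(g)$ is the union of the limit cycles of the sequences $[g,{}_nx]$ over $x\in G$. We have $1\in\RR(g)$, $\RR(g^x)=\RR(g)^x$ and $\LL(g^x)=\LL(g)^x$. The sinks of an element in a quotient group are the images of its sinks.

For a subgroup $K\le G$ and a subset $X\subseteq K$ we put
$$
E_K(X)=\langle\, \LL(g)\cap K\mid g\in X\,\rangle,\qquad E(X)=E_G(X),\qquad \varepsilon(K)=E_K(K).
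$$
In particular, $E(g)=\langle\LL(g)\rangle$. This subgroup is normalized by $C_G(g)$, satisfies $[E(g),g]=E(g)$, and is trivial exactly when $g$ is left Engel in $G$. More generally, $E(X)$ is normalized by every element normalizing $X$. Note the difference between $\varepsilon(K)$, which is computed inside $K$, and $E(K)$, which need not be contained in $K$.

The subgroup $\varepsilon(K)$ is the smallest normal subgroup of $K$ with Engel quotient. So $K$ is finite-by-Engel if and only if $\varepsilon(K)$ is finite. We shall often use the following remark: if a finite subgroup $U$ is normalized by a finite-by-Engel subgroup $K$, then $UK$ is finite-by-Engel.

The first lemma is based on an identity of Heineken \cite{hei}.

\begin{lemma}\label{l-hei}
Suppose that every element of $G$ has a finite right sink. Then $|\LL(g)|\le|\RR(g^{-1})|$ and $E(g)\le\langle\RR(g^{-1})\rangle$ for every $g\in G$.
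\end{lemma}

\begin{proof}
Since $[x,g]=(g^{-1})^xg$, we have $[x,{}_{n+1}g]=[(g^{-1})^x,{}_ng]^g$ for $n\ge1$. Conjugating by $(x^g)^{-1}=g^{-1}x^{-1}g$ we obtain
$$
x^g\,[x,{}_{n+1}g]\,(x^g)^{-1}=[g^{-1},{}_n\,g^{x^{-1}g}].
$$
Let $u\in\LL(g)$, and let $Z$ be the cycle containing $u$. Taking $x=u$ we see that $u^gZ(u^g)^{-1}\subseteq\RR(g^{-1})$. As $u^g=u[u,g]\in\langle Z\rangle$, it follows that $\langle Z\rangle\le\langle\RR(g^{-1})\rangle$. This proves the second assertion.

We also see that $\RR(g^{-1})$ contains $u^g[u,g](u^g)^{-1}=u^gu^{-1}$. Suppose that $u^gu^{-1}=v^gv^{-1}$ for $u,v\in\LL(g)$. Then $u=vc$ with $c\in C_G(g)$, so that $[u,g]=[v,g]^c=[v^c,g]$. Both $u$ and $v^c$ are $g$-periodic. Hence $vc=v^c$, that is, $c=1$. Thus $u\mapsto u^gu^{-1}$ maps $\LL(g)$ injectively into $\RR(g^{-1})$.
\end{proof}

\subsection*{\bf Finite groups.}
We need four known theorems.

\begin{theorem}[{\cite[Theorem~3.1]{ks18}}]\label{t-ks18}
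If $|\LL(g)|\le m$ for all elements $g$ of a finite group $K$, then $|\gamma_\infty(K)|$ is $m$-bounded.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4]{gur-tra}}]\label{t-gt}
If $\alpha$ is an automorphism of a finite group $K$ and $K=[K,\alpha]$, then $K$ is generated by its $\alpha$-periodic elements.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4]{ks26}}]\label{t-ks26}
If $\alpha$ is an automorphism of a finite group $K$ and $K=[K,\alpha]$, then $|K|$ is bounded in terms of the number of $\alpha$-periodic elements of $K$.
\end{theorem}

\begin{theorem}[{Wielandt \cite{wie57}; see also \cite[Chapter~4]{len-sto}}]\label{t-w}
If $S$ and $T$ are subnormal subgroups of a finite group, then $\langle S,T\rangle$ is subnormal and
$$
\gamma_\infty(\langle S,T\rangle)=\gamma_\infty(S)\,\gamma_\infty(T).
$$
\end{theorem}

It will be important that the right-hand side here is a product of subgroups, and not just their join. We end the section with an elementary fact on coprime action.

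\begin{lemma}\label{l-cop}
If $\alpha$ is an automorphism of $p'$-order of a finite $p$-group $P$, then $[x,\alpha]$ is $\alpha$-periodic for every $x\in P$.
\end{lemma}

\begin{proof}
The mapping $u\mapsto[u,\alpha]$ takes the set $I=\{[x,\alpha]\mid x\in P\}$ into itself. We show by induction on $|P|$ that it is injective on $I$, which suffices. Let $u,v\in I$ and $[u,\alpha]=[v,\alpha]$. Then $c=uv^{-1}$ is fixed by $\alpha$, and $c\in Z(P)$ by induction applied to $P/Z(P)$. So $c$ is a central $p$-element of $P\langle\alpha\rangle$. The elements $v\alpha^{-1}$ and $u\alpha^{-1}=c\,v\alpha^{-1}$ are both conjugate to $\alpha^{-1}$, and so have $p'$-order. Hence $c=1$.
\end{proof}

\section{Left sinks: finite joins}\label{s-joins}

We begin with finite groups. For a subset $X$ of a finite group $K$, let $S(X)$ be the smallest subnormal subgroup of $K$ containing $X$.

\begin{lemma}\label{l-fin}
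Let $K$ be a finite group, $g\in K$ and $X\subseteq K$.
\begin{itemize}
\item[\rm (a)] We have $S(g)=E_K(g)\langle g\rangle$ and $E_K(X)=\gamma_\infty(S(X))$.
\item[\rm (b)] If $W\le K$ and $E_K(W)\le W$, then $W$ is subnormal in $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $K_0=K$ and $K_{i+1}=[K_i,g]$, and let $T$ be the last term of this descending series. Then $K_{i+1}\langle g\rangle$ is the normal closure of $g$ in $K_i\langle g\rangle$, so that $S(g)=T\langle g\rangle$. Since $T=[T,g]$, we have $T=\gamma_\infty(S(g))$. All $g$-periodic elements of $K$ lie in $T$, and they generate $T$ by Theorem~\ref{t-gt}. Thus $E_K(g)=T$. By Theorem~\ref{t-w}, the subgroup $S(X)$ is the join of the $S(g)$, $g\in X$, and its nilpotent residual is generated by theirs. This proves (a). In (b) we have $\gamma_\infty(S(W))\le W\le S(W)$, so $W$ is subnormal in $S(W)$.
\end{proof}

The consequences that we need remain valid in finite-by-Engel groups.

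\begin{lemma}\label{l-perm}
Let $L$ be a finite-by-Engel group, and let $X,Y\subseteq L$. Then
\begin{itemize}
\item[\rm (a)] $E_L(X\cup Y)=E_L(X)E_L(Y)$;
\item[\rm (b)] the set $D_L(X)=\{g\in L\mid E_L(g)\le E_L(X)\}$ is a subnormal subgroup of $L$.
\end{itemize}
In particular, $E_L(\langle X\rangle)=E_L(X)$.
\end{lemma}

\begin{proof}
First let $L$ be finite. Then (a) follows from Lemma~\ref{l-fin}(a) and Theorem~\ref{t-w}. For $D=D_L(X)$ we have $E_L(S(D))=\gamma_\infty(S(D))=E_L(D)=E_L(X)$. Hence $S(D)=D$, which proves (b).

In general, let $W=\varepsilon(L)$, let $A$ be the group of automorphisms induced by $L$ on~$W$, and let $I=\operatorname{Inn}W$. Then $A/I$ is a finite Engel group, and so is nilpotent. Choose a subgroup $B\le A$ minimal subject to $BI=A$. Then $B\cap I\le\Phi(B)$, whence $B$ is nilpotent. The finite group $\Gamma=W\rtimes B$ also induces the group $A$ on $W$.

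Both $L/W$ and $\Gamma/W$ are Engel groups, so in both $L$ and $\Gamma$ all periodic elements lie in~$W$. Therefore $E_L(g)=E_\Gamma(\gamma)$ whenever $g\in L$ and $\gamma\in\Gamma$ induce the same automorphism of~$W$. Let $\pi\colon L\to A$ and $\rho\colon\Gamma\to A$ be the natural epimorphisms, and put $\widetilde X=\rho^{-1}(\pi(X))$. Then $E_L(X)=E_\Gamma(\widetilde X)$ and $D_L(X)=\pi^{-1}(\rho(D_\Gamma(\widetilde X)))$. So (a) and (b) follow from the finite case.
\end{proof}

For the rest of this section $G$ is a group in which every element has a finite right sink and every subgroup $E(g)$ is finite. No uniform bound is needed yet. The next proposition shows, in particular, that the left sinks of the elements of any finite subgroup of $G$ generate a finite subgroup.

\begin{proposition}\label{p-join}
Let $K$ be a finite-by-Engel subgroup of $G$. Suppose that $K$ has a normal subgroup $C$ of finite index consisting of left Engel elements of $G$. Then $E(K)$ is finite.
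\end{proposition}

We first deal with the action of $C$.

\begin{lemma}\label{l-engelnorm}
In the situation of Proposition~\ref{p-join}, the subgroup $C$ normalizes $E(g)$ for every $g\in K$.
\end{lemma}

\begin{proof}
Let $N=N_K(E(g))$, and suppose that there is $c\in C\setminus N$. The commutators $[c,{}_ng]$ belong to $C$, and for large $n$ they belong to $\LL(g)\cap K\subseteq N$. Taking the last of them outside $N$, we find $y\in C\setminus N$ such that $d=[y,g]\in C\cap N$. Then $g=g^yd$, and in particular $g^y\in N$.

The group $L=E(g)N$ is finite-by-Engel. Its subgroup $D_L(g^y)$ contains $g^y$, and it contains $d$ because $E(d)=1$. Hence it contains $g$, and
$$
E(g)=E_L(g)\le E_L(g^y)\le E(g)^y.
$$
Since $E(g)$ is finite, $y\in N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-join}]
We use induction on $|K:C|$. If $K=C$, then $E(K)=1$. Let $K\ne C$, and let $\mathcal N$ be the set of proper normal subgroups of $K$ containing~$C$. For $K_1\in\mathcal N$ the subgroup $E(K_1)$ is normalized by $K$, and it is finite by induction.

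\emph{Case 1: some $h\in K$ lies in no member of $\mathcal N$.} Then no proper subnormal subgroup of $K$ contains both $C$ and $h$. We claim that $E(K)=E(h)$.

Let $g\in K$. There is a finite subgroup $U$ containing $E(g)$ and normalized by $K$. Indeed, if $g\in K_1\in\mathcal N$, we take $U=E(K_1)$. Otherwise $K=C\,E_K(g)\langle g\rangle$, by Lemma~\ref{l-fin}(a) applied to $K/C$. Then $K$ normalizes $E(g)$ by Lemma~\ref{l-engelnorm}, and we take $U=E(g)$.

Now $L=UK$ is finite-by-Engel, and $D_L(h)\cap K$ is a subnormal subgroup of $K$ containing $C$ and $h$. So it contains $g$. Hence $E(g)=E_L(g)\le E(h)$, as claimed.

\emph{Case 2: $K$ is the union of the members of $\mathcal N$.} Then $K/C$ has a quotient isomorphic to $C_p\times C_p$ for some prime $p$ (see \cite{bck}). Indeed, the quotient of $K/C$ by the intersection of its maximal normal subgroups is a direct product of simple groups. If no two of its factors were cyclic of the same order, an element with all coordinates nontrivial would lie in no maximal normal subgroup.

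Let $K_0,\dots,K_p\in\mathcal N$ be the inverse images of the subgroups of order $p$ in this quotient $C_p\times C_p$. They cover $K$, and any two of them generate $K$. For each $i$ put
$$
L_i=E(K_i)K,\qquad P_i=E_{L_i}(K).
$$
The group $L_i$ is finite-by-Engel. So $P_i$ is finite, and it contains $E_{L_i}(K_i)=E(K_i)$. For any $i$ and any $j\ne l$, Lemma~\ref{l-perm} gives $P_i=E_{L_i}(K_j)E_{L_i}(K_l)$. Here $E_{L_i}(K_j)\le P_i\cap E(K_j)\le P_i\cap P_j$, and similarly for $l$. Therefore
\begin{equation}\label{e-perm}
P_i=(P_i\cap P_j)(P_i\cap P_l).
\end{equation}
Applying \eqref{e-perm} with $\{i,j,l\}=\{0,1,2\}$, we see that the product of any two of the subgroups $P_0\cap P_1$, $P_0\cap P_2$, $P_1\cap P_2$ is a subgroup. So these three subgroups permute pairwise, and their product $Q$ is a finite subgroup. It contains $P_0$ and $P_1$. By \eqref{e-perm} with $j=0$ and $l=1$ it contains every $P_i$. Since the $K_i$ cover $K$, we obtain $E(K)\le Q$.
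\end{proof}

\section{Right sinks: bounded depth}\label{s-depth}

In this section $G$ is a group in which $|\RR(g)|\le m$ for all $g$. By Lemma~\ref{l-hei} we also have $|\LL(g)|\le m$ for all $g$. Both properties pass to sections of $G$.

We call a nontrivial finite subgroup $V\le G$ \emph{active} if it is generated by the sets $\LL(g)\cap V$ with $g\in N_G(V)$. For example, $E(g)$ is active whenever it is finite and nontrivial, and so is $\varepsilon(K)$ for a subgroup $K$.

\begin{lemma}\label{l-active}
There is an integer $b=b(m)$ such that $|V|\le b$ for every active subgroup $V$ of a section of $G$.
\end{lemma}

\begin{proof}
Let $N$ be the normalizer of $V$ in that section. The semidirect product $V\rtimes N$ embeds in $N\times N$, with $V$ in the first factor and $N$ on the diagonal. So its left sinks have cardinality at most $m^2$. The same is then true for its finite quotient $\Gamma=V\rtimes(N/C_N(V))$. Since $V$ is active, $V\le\gamma_\infty(\Gamma)$, and Theorem~\ref{t-ks18} applies.
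\end{proof}

We define the \emph{depth} of $G$ as the supremum of the lengths $t$ of sequences of groups $G=G_0,G_1,\dots,G_t$ in which $G_j=N_{G_{j-1}}(V_j)/V_j$ for an active subgroup $V_j$ of $G_{j-1}$.

\begin{proposition}\label{p-depth}
The depth of $G$ is $m$-bounded.
\end{proposition}

\begin{proof}
Taking inverse images in $G$, we write $G_j=N_j/R_j$ and $V_j=R_j/R_{j-1}$, where
$$
1=R_0<R_1<\dots<R_t\le N_t\le\dots\le N_1\le N_0=G
$$
and $N_j$ normalizes $R_0,\dots,R_j$. For each $j$ choose $x_j\in N_j$ such that $V_j$ contains a nontrivial $x_j$-periodic element. Let $C_j$ be the centralizer of $V_j$ in $N_j$. It is a normal subgroup of $N_j$ of index at most $b!$. Assuming that $t$ is large in terms of $m$, we shall construct an element whose right sink has more than $m$ elements.

Put $s=2m+1$. We choose indices $j_1<\dots<j_s$ and elements $u_1,\dots,u_s$ recursively. Suppose that $j_1,\dots,j_{i-1}$ have been chosen, and let
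$$
B_i=\bigcap_{l<i}C_{j_l},\qquad U_i=\bigcup_{l<i}\LL(x_{j_l}),
$$
where $B_1=G$ and $U_1=\varn\!\!\text{}$ is empty. The subgroup $R_t\cap B_i$ is normal in $R_t$ and has index at most $(b!)^s$. Hence the equality
\begin{equation}\label{e-cover}
R_k=R_{k-1}(R_k\cap B_i)
\end{equation}
fails for at most $s\log_2b!$ values of $k$. Since $|U_i|\le sm$, the condition
\begin{equation}\label{e-new}
(R_k\setminus R_{k-1})\cap U_iU_i^{-1}=\emptyset
\end{equation}
fails for at most $(sm)^2$ values of $k$. Let $j_i$ be the least $k>j_{i-1}$ satisfying both conditions (with $j_0=0$). If $t$ exceeds a certain function of $m$, then all $s$ choices can be made.

By \eqref{e-cover} we can pick $u_i\in R_{j_i}\cap B_i$ representing a nontrivial $x_{j_i}$-periodic element of~$V_{j_i}$. Then
\begin{equation}\label{e-u}
[u_i,{}_nx_{j_i}]\in R_{j_i}\setminus R_{j_i-1}\qquad\text{for all }n\ge0.
\end{equation}

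For $e=(e_1,\dots,e_s)\in\{0,1\}^s$ put $y_e=u_1^{e_1}\cdots u_s^{e_s}$. Fix $n$ so large that the element $a_i(e)=[y_e,{}_nx_{j_i}]$ belongs to $\RR(y_e)\cap\LL(x_{j_i})$ for all $e$ and $i$.

Fix $i$, and write $j=j_i$ and $x=x_j$. We have $u_l\in R_{j-1}$ for $l<i$, and $u_l\in C_j$ for $l>i$. So, modulo the normal subgroup $R_{j-1}$ of $N_j$, we have $y_e\equiv u_i^{e_i}c$, where $c\in C_j$ depends only on $e_{i+1},\dots,e_s$. For $u\in R_j$ and $c\in C_j$,
$$
[uc,x]=[u,x]^c[c,x]\equiv[u,x][c,x],
$$
and again $[u,x]\in R_j$ and $[c,x]\in C_j$. By induction,
$$
a_i(e)\equiv[u_i^{e_i},{}_nx]\,[c,{}_nx]\pmod{R_{j-1}}.
$$
Let $e$ and $e'$ differ only in the $i$th place, with $e_i=1$. Then $a_i(e)a_i(e')^{-1}\in R_j\setminus R_{j-1}$ by \eqref{e-u}. By \eqref{e-new}, the elements $a_i(e)$ and $a_i(e')$ cannot both lie in $U_i$.

Thus for each $i$ we have $a_i(e)\in\LL(x_{j_i})\setminus U_i$ for at least half of all $e$. So there is an $e$ for which this holds for at least $s/2$ values of $i$. The sets $\LL(x_{j_i})\setminus U_i$ are pairwise disjoint. Hence $|\RR(y_e)|\ge s/2>m$, a contradiction.
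\end{proof}

\section{Right sinks: general case}\label{s-general}

\begin{proof}[Proof of Theorem~\ref{t-gen}]
We are given that $|\RR(g)|\le m$ and $E(g)$ is finite for all $g\in G$. It is enough to show that $G$ is finite-by-Engel, since then $|\varepsilon(G)|\le b$ by Lemma~\ref{l-active}. We may assume that $G$ is not an Engel group. The hypotheses are inherited by sections, and Proposition~\ref{p-depth} allows us to use induction on the depth. The induction hypothesis is used only in the following lemma.

\begin{lemma}\label{l-local}
Let $U$ be a finite subgroup of $G$ containing a nontrivial $g$-periodic element for some $g\in N_G(U)$. Then $N_G(U)$ is finite-by-Engel.
\end{lemma}

\begin{proof}
The subgroup $V$ generated by the sets $\LL(g)\cap U$, $g\in N_G(U)$, is nontrivial and is normalized by $N_G(U)$. So it is active. The group $N_G(V)/V$ has smaller depth than $G$, and is therefore finite-by-Engel. Hence so are $N_G(V)$ and its subgroup $N_G(U)$.
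\end{proof}

By Lemma~\ref{l-active}, every finite-by-Engel subgroup $K$ satisfies $|\varepsilon(K)|\le b$. It follows that the union of a chain of finite-by-Engel subgroups is finite-by-Engel. Let $\mathcal M$ be the set of those maximal finite-by-Engel subgroups of $G$ that are not Engel groups; we allow $G$ itself as a member. By Zorn's lemma, every finite-by-Engel subgroup that is not Engel is contained in a member of $\mathcal M$.

\begin{lemma}\label{l-max}
Let $M\in\mathcal M$ and $W=\varepsilon(M)$. Then
\begin{itemize}
\item[\rm (a)] every finite subgroup of $G$ normalized by $M$ is contained in $M$;
\item[\rm (b)] $M=N_G(W)=N_G(F^*(W))$;
\item[\rm (c)] $E(W)\le W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $U$ is such a subgroup, then $UM$ is finite-by-Engel, so $UM=M$.

(b) We have $M\le N_G(W)\le N_G(F^*(W))$. By Lemma~\ref{l-local} and the maximality of $M$, it suffices to find a nontrivial $g$-periodic element in $F^*(W)$ for some $g\in M$. Suppose there is none. Then $F^*(W)$ consists of right Engel elements of $W$, so $F^*(W)\le\zeta_\infty(W)$. As $\gamma_\infty(W)$ centralizes $\zeta_\infty(W)$, it follows that $\gamma_\infty(W)\le F^*(W)\le\zeta_\infty(W)$. Hence $W$ is nilpotent and $F^*(W)=W$. But $W$ does contain such an element, because $M$ is not an Engel group.

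(c) The subgroup $E(W)$ is finite by Proposition~\ref{p-join} applied with $K=W$ and $C=1$. It is normalized by $M$, so it lies in $M$ by (a). Hence $E(W)=E_M(W)\le W$.
\end{proof}

Our next aim is to show that a member of $\mathcal M$ contains the whole left sink of each of its elements. The main step is the following.

\begin{lemma}\label{l-virt}
Every $M\in\mathcal M$ has a normal subgroup of finite index consisting of left Engel elements of $G$.
\end{lemma}

\begin{proof}
Let $W=\varepsilon(M)$. Define the sets
$$
T_0=W,\qquad T_{i+1}=\bigcup_{t\in T_i}t\,\RR(t),\qquad T=T_{b^2}.
$$
They are finite and invariant under conjugation by $M$, and $T_i\subseteq T_{i+1}$. The subgroup $C=C_G(T)$ is contained in $C_G(W)\le M$, and it is normal and of finite index in $M$. Let $h\in C$ and $U=E(h)$. We have to show that $U=1$. Note that
\begin{equation}\label{e-triv}
\LL(h)\cap M=\{1\},
\end{equation}
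since $\LL(h)\cap M\subseteq W$ and $h$ centralizes $W$.

The subgroup $W$ centralizes $h$ and therefore normalizes $U$. So $K=UW$ is an $h$-invariant subgroup of order at most $b^2$. By Lemmas~\ref{l-max}(c) and~\ref{l-fin}(b), $W$ is subnormal in $K$. Hence $O_p(W)\le O_p(K)$ for every prime $p$, and the components of $W$ are components of $K$. Let $\alpha$ be the automorphism of $K$ induced by $h$, and let $\Gamma=K\rtimes\langle\alpha\rangle$. Since $U=[U,h]$, any $U\langle h\rangle$-invariant subgroup centralized by $h$ is also centralized by $U$. We use this to show that $U$ centralizes $F^*(W)$.

Let $p$ be a prime, $t\in O_p(K)$, and let $x$ be a $p'$-element of $\Gamma$. By Lemma~\ref{l-cop}, the commutator $[t,x]$ is $x$-periodic. As $x$ acts on $K$ in the same way as some element of~$G$, it follows that $[t,x]\in\RR(t)$. Thus $t\in T_i$ implies $t^x=t[t,x]\in T_{i+1}$. Now let $w\in O_p(W)$. Its orbit under $O^p(\Gamma)$ has at most $b^2$ elements, so each of them is obtained from $w$ by fewer than $b^2$ conjugations by $p'$-elements. Hence this orbit is contained in $T$. We have $U=[U,\alpha]\le\gamma_\infty(\Gamma)\le O^p(\Gamma)$. Therefore $h$ centralizes the $U$-invariant subgroup $\langle O_p(W)^U\rangle$, and then so does $U$. Thus $U$ centralizes $F(W)$.

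Let $\Lambda$ be the product of the components of $K$. It centralizes $F(W)$ and normalizes each component of $W$. So $\Lambda\le N_G(F^*(W))=M$. By \eqref{e-triv}, the element $\alpha$ is left Engel in $\Lambda\langle\alpha\rangle$. Hence it lies in $F(\Lambda\langle\alpha\rangle)$ and centralizes $\Lambda$. Therefore $U$ centralizes $\Lambda$ as well.

Thus $U\le C_G(F^*(W))\le M$, and $U=1$ by \eqref{e-triv}.
\end{proof}

\begin{lemma}\label{l-closed}
If $M\in\mathcal M$, then $E(g)=E_M(g)$ for every $g\in M$.
\end{lemma}

\begin{proof}
The subgroup $E(M)$ is finite by Lemma~\ref{l-virt} and Proposition~\ref{p-join}. It is normalized by $M$, and so is contained in $M$ by Lemma~\ref{l-max}(a).
\end{proof}

We can now prove a uniqueness statement.

\begin{lemma}\label{l-unique}
If $M_1,M_2$ are distinct members of $\mathcal M$, then $E(M_1\cap M_2)=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-closed}, the subgroup $I=E(M_1\cap M_2)$ lies in $\varepsilon(M_1)$, so $|I|\le b$. Suppose that the lemma is false, and choose distinct $M_1,M_2$ with $|I|$ as large as possible. Since $M_1\cap M_2$ normalizes $I\ne1$, the group $N_G(I)$ is not Engel, and it is finite-by-Engel by Lemma~\ref{l-local}. So $N_G(I)\le M_3$ for some $M_3\in\mathcal M$.

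Let $i\in\{1,2\}$. By Lemmas~\ref{l-closed} and~\ref{l-perm}(b), the set
$$
D=\{g\in M_i\mid E(g)\le I\}
$$
is a subnormal subgroup of $M_i$. It contains $M_1\cap M_2$, so that $E(D)=I$. Hence $N_{M_i}(D)\le N_G(I)\le M_3$. If $D=M_i$, then $M_i=M_3$ by the maximality of $M_i$. If $D\ne M_i$, then $N_{M_i}(D)$ properly contains $D$. In this case $E(M_i\cap M_3)$ properly contains $I$, and $M_i=M_3$ by the choice of $I$. Thus $M_1=M_3=M_2$, a contradiction.
\end{proof}

We now complete the proof of the theorem. Choose $g\in G$ with $E(g)\ne1$. The subgroup $E(g)\langle g\rangle$ is finite-by-Engel and not Engel, so it is contained in some $M\in\mathcal M$. Suppose that there is $x\in G\setminus M$. For large $n$ we have $[x,{}_ng]\in\LL(g)\subseteq M$. Hence there is $y\notin M$ with $[y,g]\in M$. Then $g^y=g[y,g]^{-1}$ belongs to $M\cap M^y$, and $E(g^y)\ne1$. By Lemma~\ref{l-unique}, $M^y=M$. So $y$ normalizes $\varepsilon(M)$, and $y\in M$ by Lemma~\ref{l-max}(b). This contradiction shows that $G=M$ is finite-by-Engel.
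\end{proof}

\section{Consequences}\label{s-cor}

\begin{proof}[Proof of Theorem~\ref{t-main}]
By hypothesis $|\langle\RR(g)\rangle|\le m$ for every $g\in G$. By Lemma~\ref{l-hei} all the subgroups $E(g)$ are finite, and Theorem~\ref{t-gen} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-word}]
Clearly $|\RR(g)|\le m$ for all $g$, and so $|\LL(g)|\le m$ by Lemma~\ref{l-hei}. Two of the commutators $[x,{}_kg]$ with $n\le k\le n+m$ must coincide. Hence, for $r=n+m-1$,
\begin{equation}\label{e-thr}
[x,{}_rg]\in\LL(g)\qquad\text{for all }x,g\in G.
\end{equation}
In particular, $G/\varepsilon(G)$ is an $r$-Engel group. In view of Theorem~\ref{t-gen}, it remains to show that each $E(g)$ is finite.

Let $K=\langle\LL(g),g\rangle$, and let $\bar K$ be the quotient of $K$ by the last term $Z$ of its transfinite upper central series. The centralizer $\bar C=C_{\bar K}(\bar g)$ permutes the finite set $\LL(\bar g)$. This action is faithful, because $\bar K=\langle\LL(\bar g),\bar g\rangle$ has trivial centre. So $\bar C$ is finite. The nonempty fibres of the mapping $u\mapsto[u,\bar g]$ are cosets of $\bar C$. Therefore \eqref{e-thr} gives $|\bar K|\le m|\bar C|^r$.

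Thus $Z$ has finite index in the finitely generated group $K$. Being finitely generated and hypercentral, $Z$ is nilpotent, so $K$ satisfies the maximal condition. Hence $Z$ is the $k$th centre of $K$ for some finite $k$. By a theorem of Baer \cite[14.5.1]{rob}, the subgroup $\gamma_{k+1}(K)$ is finite, and it contains $E(g)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-lg}]
Again we only need to show that $E=E(g)$ is finite. By Lemma~\ref{l-hei}, $|\LL(g)|\le m$, so $E$ is finitely generated. Let $E_1$ be a characteristic subgroup of finite index in $E$. Then $E/E_1=[E/E_1,g]$, and this group has at most $m$ elements that are $g$-periodic. By Theorem~\ref{t-ks26}, the index $|E:E_1|$ is $m$-bounded.

Every subgroup of finite index in $E$ contains a characteristic one of finite index. It follows that $E$ has a smallest subgroup of finite index. This subgroup is finitely generated and has no proper subgroups of finite index. Since $G$ is locally graded, it is trivial.
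\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-left}]
In each case $|\varepsilon(G)|$ is $m$-bounded. The set of left Engel elements of $G$ is $D_G(\{1\})$, which is a subgroup by Lemma~\ref{l-perm}(b). It is invariant under conjugation and contains $C_G(\varepsilon(G))$, so it is a normal subgroup of $m$-bounded index.
\end{proof}

\end{document}
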